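\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\marked}{\mathbb{M}}
\newcommand{\punct}{\mathbb{P}}
\newcommand{\surf}{(\Sigma,\marked,\punct)}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tP}{\widetilde{\punct}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Kinks of curves and orbifold points of arbitrary order]{Kinks of curves on surfaces\\ with orbifold points of arbitrary order}
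\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K20, 57R18, 20F67, 13F60}

\begin{abstract}
Let $\surf$ be a punctured surface, with or without boundary, whose punctures are regarded as orbifold points of arbitrary orders. We define kinks of curves on $\Sigma\setminus\punct$ without reference to a triangulation, and show that their resolution always terminates. We prove that, apart from surfaces with cyclic fundamental group, every orbifold homotopy class contains a unique kink-free curve, up to orientation, if and only if all the orders are even. The case of non-empty boundary and order $2$ is a theorem of Geiss and Labardini-Fragoso. For arbitrary orders and non-spherical orbifolds, we show that confluence is restored by one additional move. The proofs pull curves taut in a CAT(0) completion of the universal cover.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

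Curves on marked surfaces parametrize cluster variables \cite{FST} and representations of the associated algebras. In the presence of punctures this dictionary comes in two versions. Qiu and Zhou \cite{QZ} work up to homotopy in the punctured surface, and discard the curves that cut out a once-punctured monogon by a self-crossing. Amiot and Plamondon \cite{AP} keep all curves, and treat the punctures as orbifold points of order $2$. The two are reconciled by a theorem of Geiss and Labardini-Fragoso \cite[Theorem 7.1]{GL}: on a surface with non-empty boundary, each $2$-orbifold homotopy class contains a curve without \emph{kinks}, which is unique up to orientation. This theorem is used in \cite{GLW}, and a related model for skew-gentle algebras appears in \cite{QZZ}.

Both hypotheses, non-empty boundary and order $2$, are built into the argument of \cite{GL}. It applies the Diamond Lemma to walks on the dual graph of a triangulation in which every puncture lies in a self-folded triangle. A closed surface has no such triangulation. Orbifold points of higher order, which also occur in cluster theory \cite{CS}, are not considered there.

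Informally, a kink at a puncture of order $m$ is a place where a curve turns around the puncture more than $m/2$ times, and to \emph{resolve} it is to undo $m$ turns. We count turns by a half-integer or integer, the \emph{turning number}. A curve that merely passes by the puncture has turning number $\pm\frac12$, and one that makes a single curl around it has $\pm\frac32$. For $m=2$ we recover the kinks of \cite{GL}. A \emph{weak resolution} is the same operation, allowed also when the turning number is exactly $\pm m/2$.

In this paper we remove the hypothesis on the boundary, and determine exactly for which orders the uniqueness theorem holds. Our definition of turning numbers is intrinsic, and they can be read off from any ideal triangulation. This gives the notion of kink for arbitrary triangulations that is asked for in \cite[Remark 5.5]{GL}.

The argument uses two metrics. In a hyperbolic metric with cusps at the punctures, resolving a kink shortens the curve, so the process stops. To find where it stops, we lift a constant curvature metric of the orbifold to the universal cover of $\Sigma\setminus\punct$, and pull the curve taut in the completion. If the orders are even, every bend of the taut curve is a kink. So a kink-free curve runs along a geodesic of the orbifold, and a combinatorial argument shows that it passes all the orbifold points of this geodesic on the same side. For odd orders we exhibit distinct kink-free curves in one class. We also show that, on all but the smallest surfaces, a different choice of permitted turning numbers does not help.

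Several ingredients have precedents. The link between loops around a puncture and the depth of a geodesic in the cusp comes from work on the Markov spectrum \cite{BLS,Haas}. For \emph{simple} closed curves, geodesic representatives on cone surfaces are studied in \cite{TWZ}. Erlandsson and Souto \cite{ES} represent closed geodesics of a hyperbolic orbifold by curves on the punctured surface that are ``as simple as possible'', a condition involving the whole orbifold group. The third assertion below is modelled on Tits' solution of the word problem in Coxeter groups \cite{Tits}.

\begin{theorem}\label{thm:intro}
Let $\surf$ be a punctured surface with possibly empty boundary, other than a sphere with at most two punctures, and give each puncture an order $m_p\geq2$. Let $E$ consist of one point in each boundary segment, and consider closed curves and curves joining points of $E$.
\begin{enumerate}
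\item Every sequence of resolutions of kinks is finite. In particular, each orbifold homotopy class contains a kink-free curve.
\item This curve is unique up to orientation, in every class, if and only if all the orders are even or $\surf$ is a once-punctured monogon.
\item Suppose that the orbifold is not spherical. Then each orbifold homotopy class contains a kink-free curve to which all its curves can be brought, up to orientation, by weak resolutions.
\end{enumerate}
\end{theorem}

The sections are arranged as follows. Section \ref{sec:background} fixes notation and describes the two metrics. Section \ref{sec:kinks} defines kinks and proves termination. Section \ref{sec:graphs} computes turning numbers on graphs and compares our kinks with those of \cite{GL}. Section \ref{sec:taut} relates kinks to orbifold geodesics, for arcs ending at punctures as well. Section \ref{sec:odd} treats odd orders. Section \ref{sec:main} proves the main result, and deduces that for even orders kink-free curves minimize lengths and intersection numbers.

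\section{Background}\label{sec:background}

\subsection{Curves and orbifold homotopy classes}

Throughout, $\Sigma$ is a compact connected oriented surface, $\marked\subseteq\partial\Sigma$ is a finite set meeting every boundary component, and $\punct\subseteq\Sigma\setminus\partial\Sigma$ is finite and non-empty. We exclude spheres with at most two punctures. The set $E$ has one point in each component of $\partial\Sigma\setminus\marked$, and each $p\in\punct$ has an \emph{order} $m_p\geq2$.

Put $S:=\Sigma\setminus(E\cup\punct)$. Gluing ideal triangles gives $S$ a complete hyperbolic metric of finite area with geodesic boundary, in which the punctures are cusps and the points of $E$ are spikes. The universal cover $\tS$ is a convex subset of $\HH$, and its deck group $F$ is free. The lifts of $E$ and $\punct$ form subsets $\tE$ and $\tP$ of $\partial\HH$. For $x\in\tP$ over $p$, set $m_x:=m_p$, and let $c_x$ be the generator of the stabilizer of $x$ that goes counterclockwise around $p$. Let $N$ be the normal subgroup generated by all the $c_x^{m_x}$. The \emph{orbifold fundamental group} is $\Gamma:=F/N$, and we write $\bar g$ for the image of $g\in F$.

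Our curves are oriented, and are taken up to homotopy in the complement of the punctures. Formally:

\begin{defi}
\begin{enumerate}
\item A \emph{closed curve} is the conjugacy class of an element $g\in F$. It is \emph{peripheral} if $g=c_x^j$ for some $x\in\tP$ and $j\in\ZZ$. Its \emph{orbifold class} is the conjugacy class of $\bar g$.
\item An \emph{arc} is the $F$-orbit of a pair $(\gamma^-,\gamma^+)$ of points of $\tE\cup\tP$. Its \emph{orbifold class} is the $\Gamma$-orbit of $(N\gamma^-,N\gamma^+)$.
\item A \emph{curve} is a closed curve or an arc. It is \emph{regular} if it is closed or has both ends in $E$. The reverse of $\gamma$ is denoted by $\gamma^{-1}$.
\end{enumerate}
\end{defi}

When all the orders are $2$, the orbifold classes of regular curves are those of \cite{GL}. We always fix a representative $g$ or $(\gamma^-,\gamma^+)$ of a curve $\gamma$. If $\gamma$ is closed and not peripheral, then $g$ is hyperbolic, and we let $\gamma^-,\gamma^+\in\partial\HH\setminus(\tE\cup\tP)$ be its repelling and attracting fixed points.

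\subsection{The order seen from a puncture}

By \emph{coordinates at} $x\in\tP$ we mean upper half-plane coordinates in which $x=\infty$ and $c_x(\xi)=\xi+1$. They are unique up to translation, and they define a linear order $<_x$ on $\partial\HH\setminus\{x\}$. All these orders come from one cyclic order, so for distinct $x,x'\in\tP$ and any third point $\xi$,
\begin{equation}\label{eq:cyclic}
\xi<_{x'}x\quad\Longleftrightarrow\quad x'<_x\xi .
\end{equation}
The Jordan curve theorem gives the following topological description.

\begin{lemma}\label{lem:order}
Let $\alpha,\alpha'$ be disjoint simple paths in $\tS$ that run from $x\in\tP$ to distinct points $\xi,\xi'\in\partial\HH\setminus\{x\}$. Then $\xi<_x\xi'$ if and only if, looking out from $x$, the path $\alpha'$ starts to the left of $\alpha$, that is, in the counterclockwise direction.
\end{lemma}

In particular, as is well known, the order of the endpoints of curves does not depend on the hyperbolic metric.

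\subsection{The orbifold metric}\label{subsec:Y}

The orbifold is \emph{spherical} if $\Sigma$ is a sphere with exactly three punctures and $\sum_p1/m_p>1$. Suppose that it is not. Then $\Sigma=X/\Gamma$, where $X$ is a closed convex subset of the Euclidean or hyperbolic plane, and $\Gamma$ acts properly by orientation-preserving isometries; see \cite[Chapter 13]{Thurston} or \cite[\S2]{Scott}. For a once-punctured polygon we take a regular Euclidean $2m_p$-gon as $X$. In the other cases $\partial X$ is geodesic or empty. The points of $X$ with non-trivial stabilizer are those over $\punct$, and we call them \emph{cone points}. At a cone point of even order, $\Gamma$ contains the half-turn.

Triangulate $\Sigma$ by small geodesic triangles for this metric, with $E\cup\punct$ among the vertices. Lifting the triangles turns
\[
Y:=\tS\cup\tE\cup\tP
\]
into a simply connected piecewise Euclidean or hyperbolic complex with finitely many shapes of cells. There is an equivariant map $D\colon Y\to X=Y/N$, which is a local isometry away from $\tP$. The link of $x\in\tP$ is a real line. We parametrize it by counterclockwise angle, and call its points \emph{directions}. The element $c_x$ adds $2\pi/m_x$ to directions, and $D$ reduces them modulo $2\pi$. The other links are circles of length $2\pi$ or, on the boundary, intervals of length at most $\pi$.

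We use two results of Bridson. A simply connected $2$-complex of this kind, with no injective loop shorter than $2\pi$ in any link, is a complete CAT(0) space \cite[I.7.19, II.5.4, II.5.6]{BH}. Each of its cellular isometries has a fixed point or an axis \cite{Bridson}, \cite[II.6.8]{BH}. Thus any two points of $Y$ are joined by a unique geodesic. A broken geodesic is a geodesic exactly when its two directions at each break point are at distance at least $\pi$ in the link. Every non-peripheral $g\in F$ has an axis in $Y$, since $F$ acts freely outside $\tP$. Finally, geodesics branch only at $\tP$, and a geodesic that meets $\tP$ can meet the boundary only at its endpoints.

\section{Turning numbers and the resolution of kinks}\label{sec:kinks}

\begin{defi}\label{def:turning}
Let $\gamma$ be an arc or a non-peripheral closed curve, and let $x\in\tP\setminus\{\gamma^-,\gamma^+\}$. In coordinates at $x$, put $w_x(\gamma):=\gamma^+-\gamma^-$. The \emph{turning number} of $\gamma$ at $x$ is
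\[
t_x(\gamma):=\begin{cases}w_x(\gamma)&\text{if }w_x(\gamma)\in\ZZ,\\ \lfloor w_x(\gamma)\rfloor+\frac12&\text{otherwise.}\end{cases}
\]
For a peripheral curve $g=c_x^j$ we put $t_x(\gamma):=j$, and $t_{x'}(\gamma):=0$ for $x'\neq x$.
\end{defi}

The number $t_x(\gamma)$ only records how $\gamma^+$ compares with the points $c_x^j\gamma^-$, so it is independent of the metric. It changes sign when $\gamma$ is reversed. For an integer $j\geq1$, we have $|w_x(\gamma)|>j$ exactly when the hyperbolic geodesic from $\gamma^-$ to $\gamma^+$ crosses its image under $c_x^j$. The crossing closes up a loop of $\gamma$ that goes $j$ times around the puncture.

For a non-peripheral closed curve,
\begin{equation}\label{eq:nonintegral}
w_x(\gamma)\notin\ZZ .
\end{equation}
Indeed, hyperbolic elements of a discrete group that share one fixed point share both. So $\gamma^+=c_x^j\gamma^-$ would force the parabolic element $c_x^j$ to exchange $\gamma^-$ and $\gamma^+$.

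\begin{defi}\label{def:kink}
A curve $\gamma$ has a \emph{kink} at $x$ if $|t_x(\gamma)|>m_x/2$. Suppose that $|t_x(\gamma)|\geq m_x/2$, and let $\epsilon$ be the sign of $t_x(\gamma)$. The \emph{weak resolution} of $\gamma$ at $x$ is the curve
\[
(\gamma^-,\,c_x^{-\epsilon m_x}\gamma^+)\quad\text{if $\gamma$ is an arc},\qquad c_x^{-\epsilon m_x}g\quad\text{if $\gamma$ is closed}.
\]
If $\gamma$ has a kink at $x$, we call it the \emph{resolution} of this kink.
\end{defi}

These operations preserve the orbifold class and commute with reversal.

Choose horoballs at the points of $\tE\cup\tP$, equivariantly. The \emph{size} of an arc is its lambda length \cite{Penner}. In upper half-plane coordinates this is $|\gamma^+-\gamma^-|/\sqrt{h^-h^+}$, where $h^\pm$ are the Euclidean diameters of the horoballs at $\gamma^\pm$. The \emph{size} of a closed curve is $|\operatorname{tr}g|$. Since $S$ has finite area, only finitely many arcs and non-peripheral closed curves have size below a given bound.

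\begin{proposition}\label{prop:termination}
Resolving a kink of an arc or of a non-peripheral closed curve strictly decreases its size. Every sequence of resolutions of kinks is finite.
\end{proposition}

\begin{proof}
Use coordinates at the kink $x$, and write $m=m_x$ and $w=w_x(\gamma)$. After reversing $\gamma$ we may assume $t_x(\gamma)>m/2$, and this implies $w>m/2$.

Since $c_x$ preserves Euclidean diameters, the size of an arc is multiplied by $|w-m|/w<1$. For a closed curve, represent $g$ by a matrix in $\operatorname{SL}_2(\mathbb R)$ with trace $\theta>2$ and lower left entry $C$. Then $w=\sqrt{\theta^2-4}/C$, so $C>0$ and $\theta>mC/2$. The size of $c_x^{-m}g$ is $|\theta-mC|$, which is less than $\theta$.

Finally, resolving a kink of a peripheral curve $c_x^j$ decreases $|j|$.
\end{proof}

\section{Turning numbers of walks on graphs}\label{sec:graphs}

Let $G\subseteq\Sigma\setminus\punct$ be a finite connected graph whose fundamental group injects into $F$, and which meets $E$ only in vertices of valency one. Let $T$ be a component of its preimage in $\tS\cup\tE$; it is a tree. Suppose that a component of $\Sigma\setminus G$ is a disc containing a single puncture $p$, and that the boundary of this disc is a closed backtrack-free walk of length $d$. If $x$ is a lift of $p$ adjacent to $T$, this walk lifts to a line $\ldots,v_{-1},v_0,v_1,\ldots$ in $T$ with $c_xv_i=v_{i+d}$.

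Let $\gamma$ be a regular non-peripheral curve, given by a backtrack-free walk on $G$ that lifts to $T$. The path in $T$ from $v_0$ to $\gamma^\pm$ leaves the line at some vertex $v_{i^\pm}$. Call the rest of this path $B^\pm$, and put $n:=i^+-i^-$. Thus $n$ is the signed number of edges that the lifted walk shares with the line.

\begin{proposition}\label{prop:graph}
If $d$ does not divide $n$, then $t_x(\gamma)=\lfloor n/d\rfloor+\frac12$. If $n=jd$, then $t_x(\gamma)=j$ when $B^+=c_x^jB^-$. Otherwise $t_x(\gamma)$ is $j+\frac12$ or $j-\frac12$, according to whether $B^+$ goes to the left or to the right of $c_x^jB^-$ at the vertex where they part.
\end{proposition}

\begin{proof}
Let $j\in\ZZ$. Join $x$ to $v_{i^+}$ and to $v_{i^-+jd}$ through the lifted disc, and continue along $B^+$ and $c_x^jB^-$ respectively. If $n\neq jd$, the two paths can be taken disjoint, and Lemma \ref{lem:order} shows that $w_x(\gamma)-j$ has the sign of $n-jd$. If $n=jd$ and the paths differ, pull their common initial part apart and apply the same lemma.
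\end{proof}

\begin{ex}
Let $G$ be the dual graph of any ideal triangulation of $\surf$. Then $d$ is the number of ends of arcs of the triangulation at $p$, and $|n|$ is the number of lifted arcs at $x$ that the lift of $\gamma$ crosses. So Proposition \ref{prop:graph} detects kinks in every triangulation, and the numbers it computes are invariant under flips.
\end{ex}

\begin{remark}\label{rem:comparison}
Suppose that $\partial\Sigma\neq\varnothing$ and all the orders are $2$, and let $G$ be the leafy dual graph of a triangulation of signature zero, as in \cite[\S3]{GL}. Then $d=2$, and a walk enters and leaves the $2$-cycle around a puncture through the same edge. Hence $n=2j$, where $j$ is the signed number of consecutive circuits. By Proposition \ref{prop:graph}, there is a kink exactly when $|j|\geq2$, or when $|j|=1$ and the outgoing strand turns in the sense of the circuit at the vertex where it parts from the incoming strand. These are the two patterns of \cite[Definition 4.2]{GL}. The resolution in \cite{GL} reverses one circuit, so it also agrees with ours. The two patterns do not occur on peripheral curves, for which our convention is the one that uniqueness requires.
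\end{remark}

\section{Taut curves and orbifold geodesics}\label{sec:taut}

In this section the orbifold is not spherical, and we use the notation of \S\ref{subsec:Y}.

\begin{defi}
A \emph{taut representative} of an arc $\gamma$ is the geodesic $\ell$ from $\gamma^-$ to $\gamma^+$ in $Y$. A taut representative of a non-peripheral closed curve is an axis $\ell$ of $g$ in $Y$. The \emph{contacts} of $\ell$ are the points of $\tP$ on $\ell$ other than its endpoints. A contact $x$ cuts $\ell$ into a backward half $\ell^-$ and a forward half $\ell^+$, both regarded as issuing from $x$. The \emph{angle} $\beta_x$ is the direction of $\ell^+$ minus the direction of $\ell^-$.
\end{defi}

Since $\ell$ is a geodesic, $|\beta_x|\geq\pi$.

\begin{lemma}\label{lem:directions}
Let $r,r'$ be geodesics of $Y$ issuing from $x\in\tP$, each of which is a segment ending in $\tE\cup\tP$ or half of the axis of an element of $F$. Let $\xi,\xi'\in\partial\HH$ be the corresponding endpoints or fixed points, and suppose $\xi\neq\xi'$. If the direction of $r$ is smaller than that of $r'$, then $\xi<_x\xi'$.
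\end{lemma}

\begin{proof}
By uniqueness of geodesics, $r$ and $r'$ meet only at $x$. Replace them by small circular detours near the points of $\tP$ through which they pass. We obtain disjoint simple paths in $\tS$, and it remains to see that these converge to $\xi$ and $\xi'$; then Lemma \ref{lem:order} applies. This is clear for a segment. The modified forward half of an axis of $g$ lies in $\bigcup_{n\geq0}g^nK$, where $K$ is the union of a compact set and finitely many horoballs at points of $\tP$. The sets $g^nK$ converge to the attracting fixed point of $g$.
\end{proof}

\begin{lemma}\label{lem:angles}
Let $x$ be a contact of a taut representative $\ell$ of $\gamma$.
\begin{enumerate}
\item The numbers $t_x(\gamma)$ and $\beta_x$ have the same sign.
\item If $m_x$ is even and $|\beta_x|>\pi$, then $\gamma$ has a kink at $x$.
\item If $m_x$ is odd, then $|t_x(\gamma)|\geq m_x/2$.
\item A weak resolution at $x$ replaces $\ell$ by a broken geodesic with the same image in $X$ and the same angles, except that $\beta_x$ becomes $\beta_x-2\pi\sgn\beta_x$. For a closed curve this change occurs once in each period.
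\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\beta_x>0$. Suppose $\beta_x>2\pi j/m_x$ with $j\in\ZZ$. Then $c_x^j\ell^-$ has a smaller direction than $\ell^+$. Their ends differ, by uniqueness of geodesics for arcs and by \eqref{eq:nonintegral} for closed curves. So $w_x(\gamma)>j$ by Lemma \ref{lem:directions}. Taking $j=0$ and $j=\lfloor m_x/2\rfloor$ gives (1)--(3).

For (4), note that $c_x^{m_x}$ lies in $N$ and adds $2\pi$ to directions at $x$. For an arc, take $\ell^-\cup c_x^{-m_x}\ell^+$. For a closed curve, take $\bigcup_{n\in\ZZ}h^n[x,gx]$, where $h=gc_x^{-m_x}$ is conjugate to $c_x^{-m_x}g$.
\end{proof}

Call $\ell$ \emph{straight} if $\beta_x=\pm\pi$ at every contact. Then $L:=D(\ell)$ is a geodesic of $X$, namely a segment or an axis of $\bar g$, and we say that $\gamma$ \emph{runs along} $L$. The contacts correspond to the cone points in the interior of $L$. One recovers $\gamma$ from $L$ by small detours, which leave a cone point on the left if its angle is $\pi$ and on the right if it is $-\pi$. Conversely, every choice of signs, $\bar g$-periodic in the closed case, defines a curve running along $L$. The two constant choices define the \emph{push-offs} $L^+$ and $L^-$. They coincide if there are no contacts.

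Suppose that $\gamma$ is regular and $L$ passes through a cone point of even order. Since $X$ is convex, $L$ is the whole intersection of $X$ with a line. So the half-turn about the cone point maps $L$ to itself, reversing it and exchanging its sides. Therefore, in this situation,
\begin{equation}\label{eq:reverse}
L^-=(L^+)^{-1}.
\end{equation}

\begin{lemma}\label{lem:signs}
Let $\ell$ be a straight taut representative of $\gamma$. Number its contacts $x_i$ consecutively, and write $\beta_{x_i}=\epsilon_i\pi$.
\begin{enumerate}
\item Suppose that $x_i$ has even order and that $\gamma$ has no kink at $x_i$. Let $s\geq1$. Assume that $x_{i-s},\ldots,x_{i+s-1}$ exist, that $\epsilon_{i+r}=-\epsilon_{i-r}$ for $0<r<s$, and that $\epsilon_{i-s}=-\epsilon_i$. Then $x_{i+s}$ exists and $\epsilon_{i+s}=\epsilon_i$.
\item If all contacts have even order and none is a kink, then all the $\epsilon_i$ are equal.
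\end{enumerate}
\end{lemma}

\begin{proof}
(1) By mirror symmetry we may assume $\epsilon_i=+1$. Put $x=x_i$ and $\rho=c_x^{m_x/2}$. The geodesics $\ell^+$ and $\rho\ell^-$ leave $x$ in the same direction. Travelling away from $x$, their angles at the $r$-th contact are $\epsilon_{i+r}\pi$ and $-\epsilon_{i-r}\pi$. These agree for $r<s$, so the two geodesics coincide up to the point $x':=\rho x_{i-s}$.

At $x'$ the angle of $\rho\ell^-$ is $+\pi$. Lemma \ref{lem:directions} gives $x<_{x'}\rho\gamma^-$, and hence $\rho\gamma^-<_xx'$ by \eqref{eq:cyclic}. If $\ell^+$ ends at $x'$, then $\gamma^+=x'$. If $\ell^+$ has angle $-\pi$ at $x'$, then $\gamma^+<_{x'}x$, and hence $x'<_x\gamma^+$. In both cases $\rho\gamma^-<_x\gamma^+$, which says that $\gamma$ has a kink at $x$. So $\ell^+$ continues past $x'$ with angle $+\pi$.

(2) Suppose $\epsilon_0\neq\epsilon_1$. We claim that, for every $s\geq1$, the contacts $x_{1-s},\ldots,x_0$ exist and have sign $\epsilon_0$, and $x_1,\ldots,x_s$ exist and have sign $\epsilon_1$. To pass from $s$ to $s+1$, apply (1) to $\gamma$ at $x_1$ and to $\gamma^{-1}$ at $x_0$. The claim is absurd, because the sequence of signs is finite or periodic.
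\end{proof}

\begin{theorem}\label{thm:geodesic}
Suppose that all the orders are even. An arc or a non-peripheral closed curve is kink-free if and only if it is a push-off of a geodesic of $X$. In particular, an orbifold class of arcs contains exactly two kink-free arcs if its geodesic has a cone point in its interior, and exactly one otherwise.
\end{theorem}

\begin{proof}
A taut representative of a kink-free curve is straight by Lemma \ref{lem:angles}(2), and has constant signs by Lemma \ref{lem:signs}(2). So the curve is a push-off.

Conversely, let $\gamma$ be a push-off of $L$, and let $x\in\tP\setminus\{\gamma^\pm\}$. The element $\rho=c_x^{m_x/2}$ acts on $X$ as the half-turn about $D(x)$. Let $\widehat L$ be a complete line containing $L$. If $D(x)\notin\widehat L$, then $\widehat L$ and its image under the half-turn are a positive distance apart, and we draw the push-off close to $L$. If $D(x)\in\widehat L$, then the half-turn exchanges the sides of $\widehat L$, and we draw the push-off strictly on one side, except for its endpoints. In both cases the lift of $\gamma$ to $\tS$ is disjoint from its image under $\rho$. So the pairs $\{\gamma^-,\gamma^+\}$ and $\{\rho\gamma^-,\rho\gamma^+\}$ do not interlace, which means $|w_x(\gamma)|\leq m_x/2$.

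For the last assertion, a class of arcs determines its geodesic up to $\Gamma$. If there is a contact, the two push-offs have taut representatives with different angles, so they are distinct.
\end{proof}

\begin{ex}
For the sphere with four punctures of order $2$, the space $X$ is the Euclidean plane and the push-offs are the powers of simple closed curves. So every other closed geodesic on a four-punctured sphere has a loop around a puncture. This is a result of Beardon, Lehner and Sheingorn \cite{BLS}.
\end{ex}

\begin{theorem}\label{thm:weak}
Let the orders be arbitrary. Every orbifold class $f$ of regular curves contains a kink-free curve $\gamma_f$ such that each curve in $f$ can be brought to $\gamma_f$ or $\gamma_f^{-1}$ by weak resolutions.
\end{theorem}

\begin{proof}
Write $\gamma\rightsquigarrow\delta$ if weak resolutions bring $\gamma$ to $\delta$ or $\delta^{-1}$. This relation is transitive. It suffices to find $\delta\in f$ with $\gamma\rightsquigarrow\delta$ for all $\gamma\in f$, since we can then resolve the kinks of $\delta$ by Proposition \ref{prop:termination}.

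\emph{Step 1: every curve can be made peripheral, or made to run along a geodesic of $X$.} Suppose that a taut representative has a contact with $|\beta_x|>\pi$. By Lemma \ref{lem:angles} we can apply a weak resolution there. If $|\beta_x|\geq3\pi$, the new broken geodesic is still a geodesic. It has the same length, and the sum of the absolute values of its angles has dropped by $2\pi$. (For closed curves, lengths and sums are taken over one period.) If $|\beta_x|<3\pi$, the new angle is less than $\pi$ in absolute value. Then the new curve is peripheral or has a strictly shorter taut representative.

The length of a taut representative with a contact is a sum of distances between points of $D(\tE\cup\tP)$. This is a discrete subset of $X$ with finitely many $\Gamma$-orbits, so there are only finitely many such sums below any bound. Hence the process stops.

\emph{Step 2: if $\gamma$ runs along $L$, then $\gamma\rightsquigarrow L^+$ and $\gamma\rightsquigarrow L^-$.} By Lemma \ref{lem:angles}(4), a weak resolution at a contact just changes its sign, periodically in the closed case. We may assume that there is a contact.

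Suppose that all contacts have even order. As long as the signs are not constant, Lemma \ref{lem:signs}(2) provides a kink at a contact, and we resolve it. By Proposition \ref{prop:termination} we reach $L^+$ or $L^-$, and \eqref{eq:reverse} finishes the argument.

Suppose that some contact has odd order. By Lemma \ref{lem:angles}(3) we can give the sign $+$ to all contacts of odd order. Recall that the half-turn about a contact of even order maps $L$ to itself. If two consecutive contacts had even order, their images under the group generated by the two half-turns would be all the contacts, a contradiction. So each contact of even order lies between two contacts of odd order. If its sign is $-$, it is a kink by Lemma \ref{lem:signs}(1) with $s=1$, and we resolve it. We arrive at $L^+$, and we can arrive at $L^-$ in the same way.

\emph{Step 3: conclusion.} If $f$ is a class of arcs, it has a unique geodesic $L$, and we take $\delta=L^+$.

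Let $f$ be the conjugacy class of an element of finite order. No curve in $f$ runs along an axis, so each can be brought to some $c_x^j$ with $|j|\leq m_x/2$. For $j\neq0$ this element acts on $X$ as the rotation by $2\pi j/m_x$ about $D(x)$. So $f$ determines whether $j=0$, and if $j\neq0$ it determines the puncture and the residue of $j$ modulo $m_x$. Hence it determines the curve $c_x^j$ up to reversal.

Finally, let $f$ be the class of an element $\bar g$ of infinite order. It contains no peripheral curve, so each of its curves can be brought to both push-offs of some axis of $\bar g$. If $X$ is hyperbolic, the axis is unique and we are done. If $X$ is Euclidean, the axes are parallel lines. Those that contain cone points form a locally finite family, and cut $X$ into strips. All push-offs that lie in one strip are the same curve. The curves of two adjacent strips are $L^+$ and $L^-$, where $L$ is the line between them, and Step 2 gives $L^+\rightsquigarrow L^-\rightsquigarrow L^+$. So any push-off can serve as $\delta$.
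\end{proof}

\section{Punctures of odd order}\label{sec:odd}

For odd $m$, the turning numbers $m/2$ and $-m/2$ are both permitted, although they are exchanged by a weak resolution. One might hope to obtain uniqueness by forbidding one of them, or by permitting some other set of values. A reasonable set should contain $\pm\frac12$, so that simple curves are permitted. It should also meet each residue class of $\frac12+\ZZ$ modulo $m$, so that forbidden values can be corrected. The next result shows that no such set works.

\begin{proposition}\label{prop:norule}
Suppose that some puncture $p$ has odd order, and that $\surf$ is neither a once-punctured polygon nor a thrice-punctured sphere. For each $q\in\punct$ let $W_q\subseteq\frac12\ZZ$ be a set that contains $\pm\frac12$ and meets each residue class of $\frac12+\ZZ$ modulo $m_q$. Then there are closed curves $\gamma,\gamma'$ in the same orbifold class, with $\gamma'\neq\gamma^{\pm1}$, all of whose turning numbers at lifts of $q$ lie in $W_q$, for every $q$.
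\end{proposition}

\begin{proof}
Choose an open pair of pants $Q\subseteq S$, bounded by closed geodesics and cusps, as follows. If there is a second puncture $p'$, let $Q$ have exactly the two cusps $p$ and $p'$. Otherwise let $Q$ have the single cusp $p$, and put $p':=p$. Let $G\subseteq Q$ be a rose with two counterclockwise petals: $y$ around $p$, and $z$ around $p'$ in the first case and around another hole of $Q$ in the second. For non-zero integers $a,b$ put
\[
\gamma_{a,b}:=\begin{cases}y^az^b&\text{if }p'\neq p,\\ y^azy^bz^{-1}&\text{if }p'=p.\end{cases}
\]
These curves are not peripheral. Let $\widetilde Q$ be the lift of $Q$ containing the tree $T$ of Section \ref{sec:graphs}. If $x\in\tP$ is not a cusp of $\widetilde Q$, then $c_x\widetilde Q$ is disjoint from $\widetilde Q$. So the axis of $\gamma_{a,b}$ does not cross its image under $c_x$, and $t_x=\pm\frac12$ by \eqref{eq:nonintegral}.

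At the cusps of $\widetilde Q$ we use Proposition \ref{prop:graph} with $d=1$. Where $n=0$, again $t_x=\pm\frac12$. At the cusp of the syllable $y^a$ we have $n=a$. The two branches part when one starts a counterclockwise circuit of the petal around $p'$ and the other starts a clockwise one. The counterclockwise one goes to the right, and it is the forward branch exactly when $b>0$. The other syllable is treated in the same way. So the remaining turning numbers are
\begin{equation}\label{eq:pants}
a-\tfrac12\sgn b\quad\text{at }p,\qquad b-\tfrac12\sgn a\quad\text{at }p'.
\end{equation}

Let $m=m_p$. Choose $s_1,\ldots,s_m\in W_p$ with $s_j\equiv j-\frac12$ modulo $m$, $s_1=\frac12$ and $s_m=-\frac12$. There is an index $0<j<m$ with $s_j>0>s_{j+1}$. Put $a^+:=s_j+\frac12$ and $a^-:=s_{j+1}-\frac12$. Then $a^+>0>a^-$, and both are congruent to $j$ modulo $m$. Define $b^\pm$ in the same way from $W_{p'}$, taking $b^\pm=a^\pm$ if $p'=p$.

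The curves $\gamma:=\gamma_{a^+,b^+}$ and $\gamma':=\gamma_{a^-,b^-}$ lie in the same orbifold class, and by \eqref{eq:pants} all their turning numbers are permitted. The maximum of $|t_x|$ over the lifts of $p$ is $|s_j|$ for $\gamma$ and $|s_{j+1}|$ for $\gamma'$. If these were equal, then $a^+=-a^-$ and $m$ would divide $2j$. This is impossible for odd $m$, so $\gamma'\neq\gamma^{\pm1}$.
\end{proof}

\begin{ex}
On a disc with two punctures of order $3$, the curves $y^2z^2$ and $y^{-1}z^{-1}$ lie in the same orbifold class. Their turning numbers lie in $\{-\frac12,\frac12,\frac32\}$. So uniqueness fails even if the value $-\frac32$ is declared to be a kink.
\end{ex}

\begin{proposition}\label{prop:odd}
Suppose that some puncture $p$ has odd order $m=2k+1$, and that $\surf$ is not a once-punctured monogon. Then some orbifold class contains kink-free regular curves $\gamma,\gamma'$ with $\gamma'\neq\gamma^{\pm1}$.
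\end{proposition}

\begin{proof}
Proposition \ref{prop:norule}, with $W_q=\frac12\ZZ\cap[-m_q/2,m_q/2]$, leaves two cases.

Let the surface be a once-punctured polygon with at least two sides, so that $\tP=\{x\}$. In coordinates at $x$, choose lifts $\xi,\eta$ of two different points of $E$ with $k<\eta-\xi<k+1$. The arcs $(\xi,\eta)$ and $(\xi,\eta-m)$ have turning numbers $m/2$ and $-m/2$, and they are as required.

Let the surface be a thrice-punctured sphere. Choose counterclockwise loops $y,z,z'$ around the punctures, simple and disjoint except at their base point, with $zyz'=1$. Arrange that their orders are $m$, $m_1$, $m_2$, with $m_1\geq m_2$. Apply Proposition \ref{prop:graph} to the rose with petals $y,z$ and the curve $y^az^{-1}$, where $a\geq1$. At the third puncture $d=2$ and $|n|\leq1$. So the absolute values of the turning numbers at the three punctures are at most $a+\frac12$, $\frac32$ and $\frac12$ respectively. The same holds with the roles of $z$ and $z'$ exchanged. We take:
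\begin{itemize}
\item if $m_2\geq3$, the curves $y^kz^{-1}$ and $y^{-k-1}z^{-1}=y^{-k}z'$;
\item if $m_1>m_2=2$, the curves $y^kz^{-1}$ and $y^{1-k}z$;
\item if $m_1=m_2=2$, the curves $z$ and $z'$.
\end{itemize}
In each case both curves are kink-free, by the bounds above or because they go once around a puncture. They lie in the same orbifold class. In the first case this is clear. In the second, $y^kz^{-1}=y^{-k}z'=y^{-k}(z')^{-1}=y^{-k}zy$ in $\Gamma$. In the third, $\Gamma$ is dihedral of order $2m$ with $m$ odd, so its involutions are conjugate. Finally, in each case the two homology classes in $H_1(S)=\ZZ y\oplus\ZZ z$ are neither equal nor opposite.
\end{proof}

\begin{remark}
In the last case, the only weak resolutions of $z$ and $z'$ are their reverses. So Theorem \ref{thm:weak} does not extend to all spherical orbifolds.
\end{remark}

\section{Main result: uniqueness of kink-free curves}\label{sec:main}

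Let $\mathcal C$ be the set of regular curves, $\mathcal C^{\operatorname{orb}}$ the set of their orbifold classes, and $\mathfrak p\colon\mathcal C\to\mathcal C^{\operatorname{orb}}$ the projection. Let $\sim$ identify each curve or class with its reverse.

\begin{theorem}\label{thm:main}
There is a function $\iota\colon\mathcal C^{\operatorname{orb}}/{\sim}\to\mathcal C/{\sim}$ with kink-free values such that $\mathfrak p\circ\iota$ is the identity. It is unique if and only if all the orders are even or $\surf$ is a once-punctured monogon. In that case, for every $f\in\mathcal C^{\operatorname{orb}}$:
\begin{enumerate}
\item resolving the kinks of any curve in $f$, in any order, leads to $\iota(f)$;
\item $f$ contains exactly two kink-free curves if it is non-trivial and equal to its reverse, and exactly one otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence follows from Proposition \ref{prop:termination}, and the necessity of the condition from Proposition \ref{prop:odd}. On a once-punctured monogon, the arcs and the closed curves are the powers $c_x^j$, with turning number $j$, and uniqueness is clear. So suppose that all the orders are even.

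Assume first that the orbifold is not spherical. A kink-free curve admits a weak resolution at $x$ only if $t_x=\pm m_x/2$, which is an integer. By \eqref{eq:nonintegral}, the curve is then $c_x^{\pm m_x/2}$ or an arc $(\xi,c_x^{\pm m_x/2}\xi)$, and the weak resolution merely reverses it. By Theorem \ref{thm:weak}, every kink-free curve in $f$ is therefore $\gamma_f$ or $\gamma_f^{-1}$.

If the orbifold is spherical, its orders are $2,2,m$ with $m$ even. Let $G$ be a rose with petals $y,z$ around two punctures of order $2$. Removing a disc around the third puncture gives a twice-punctured monogon $\Sigma'$, which is not spherical. Its orbifold group is infinite dihedral, and each conjugacy class contains $y$, $z$ or a power of $zy$. These curves are kink-free on $\Sigma'$; for the powers of $zy$, this holds because $zy$ is simple. By the previous paragraph, they and their reverses are the only kink-free closed curves on $\Sigma'$.

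Now a non-peripheral kink-free curve on $\Sigma$ would be kink-free on $\Sigma'$, by Proposition \ref{prop:graph} applied to $G$. But the curves just listed are all peripheral on $\Sigma$. So the kink-free curves on $\Sigma$ are $y^{\pm1}$, $z^{\pm1}$ and $(zy)^j$ with $|j|\leq m/2$. Since $m$ is even, they are pairwise non-conjugate, up to inversion, in the dihedral group of order $2m$. This proves uniqueness.

Assertion (1) now follows from Proposition \ref{prop:termination}. For (2), the reverse of a kink-free curve in $f$ is kink-free, and it lies in $f$ exactly when $f$ equals its reverse. Since $F$ is free, only trivial regular curves equal their own reverses.
\end{proof}

Proposition \ref{prop:termination} and Theorems \ref{thm:main} and \ref{thm:weak} are the three parts of Theorem \ref{thm:intro}. By Remark \ref{rem:comparison}, the case $\partial\Sigma\neq\varnothing$ and $m_p=2$ of Theorem \ref{thm:main} is \cite[Theorem 7.1]{GL}. The loops of order two that are set aside there are the classes of regular arcs with two kink-free representatives.

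We close with two extremal properties. Write $i(\gamma,\delta)$ for the geometric intersection number of closed curves on $\Sigma\setminus\punct$. The second property rests on the known fact that orbifold geodesics realize orbifold intersection numbers; compare \cite{CG}.

\begin{corollary}
Suppose that all the orders are even. Let $\gamma,\delta$ be kink-free regular curves, and let $\gamma',\delta'$ be any curves in their respective orbifold classes.
\begin{enumerate}
\item If $\gamma$ is not peripheral and $\gamma'\neq\gamma^{\pm1}$, then $\gamma'$ has strictly larger size than $\gamma$, for every hyperbolic metric on $S$ as in Section \ref{sec:background}.
\item If $\gamma$ and $\delta$ are closed, then $i(\gamma,\delta)\leq i(\gamma',\delta')$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Resolving the kinks of $\gamma'$ leads to $\gamma^{\pm1}$, and each step decreases the size.

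(2) We may assume that neither $\gamma$ nor $\delta$ is peripheral. Then the orbifold is not spherical, by the proof of Theorem \ref{thm:main}. By Theorem \ref{thm:geodesic}, $\gamma$ and $\delta$ are push-offs of axes $L,L'$ of elements $\bar g,\bar h\in\Gamma$. Draw them equidistant from these axes, at two different small distances. Their crossings then correspond bijectively to the double cosets $\langle\bar g\rangle a\langle\bar h\rangle$ for which $L$ and $aL'$ cross transversally. Any representatives of $\gamma'$ and $\delta'$ lift to invariant paths in $X$ at bounded distance from $L$ and $L'$. So each of these double cosets gives a crossing of $\gamma'$ with $\delta'$, and different double cosets give different crossings.
\end{proof}

\end{document}
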